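\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\m{\mathfrak{m}}
\def\dgm{\mathsf{dgm}}
\def\<{\langle}
\def\>{\rangle}

\title[The least persistence of a periodic signal]
{The Least Persistence of a Periodic Signal:\\
Optimal Bounds for Sliding Windows and the Choice of Window Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

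\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how small the maximum $1$-dimensional
persistence of the sliding window point cloud of a periodic signal can be. For
trigonometric polynomials of degree at most $N$, the lower bound of Perea and
Harer guarantees persistence of order $N^{-1/2}$. We show that the optimal order
is $(\log N)^{-1/2}$ in characteristic zero, and
$(\log N)^{-1/2}(1+\log_p N)^{-1}$ in characteristic $p$, uniformly in $N$ and
$p$. Along the way we compute the first Rips homology of the point cloud, at
every scale, from the autocorrelation of the signal. We also disprove the
conjecture of Perea and Harer that persistence is largest when the window matches
the period: that window need not be even a local maximum.
\end{abstract}

\maketitle

\section{Introduction}

A window sliding along a periodic signal traces a closed curve. Persistent
homology measures how prominent the resulting loop is, and this measurement is
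the basis of the SW1PerS periodicity score of Perea and Harer \cite{PH}. The score
is meant to recognize repetition regardless of the pattern being repeated. One
would therefore like to know how low a perfectly periodic signal can score.

The answer could depend on three things: the complexity of the signal, the field
of coefficients, and the size of the window. In this paper we find the exact order
of the dependence on the first two. We then show that the third does not behave
as was expected.

\subsection{Previous Work}

Let $f$ be a real function on $\T=\R/2\pi\Z$ with mean zero and $L^2$ norm one,
and let $q_n=2|\widehat f(n)|^2$ be the share of its energy in the $n$-th
harmonic. Write $mp_\F(f)$ for the maximum $1$-dimensional persistence, over the
field $\F$, of its centered and normalized sliding window point cloud, when the
window matches the period and the sampling is infinitely fine. The main
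persistence estimate of \cite{PH}, namely Theorem~6.8 and Corollary~6.10 there,
gives
\begin{equation}\label{eqPH}
mp_\F(f)\;\geq\;\max_n\sqrt{3q_n}
\end{equation}
if $\F=\Q$, or if $f$ has degree at most $N$ and $\F=\F_p$ with
$p>N$.\footnote{The radii $\widetilde r_n$ of \cite[Theorem 5.6]{PH} satisfy
$\sum\widetilde r_n^{\,2}=1$, so $\widetilde r_n=\sqrt{q_n}$. The formula printed
there has an extra factor $\sqrt2$, which we have removed.}
In degree $N$ the right hand side can be as small as $\sqrt{3/N}$. The same paper
shows by an example that the diagram depends on $\F$, and conjectures in its last
section that its choice of window maximizes persistence.

The bound \eqref{eqPH} is the one recorded in the survey \cite{Pe}, and we know of
no later improvement for periodic signals. Gakhar and Perea \cite{GP} extended it
to quasiperiodic functions, again in terms of individual Fourier coefficients. Kim
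and Jung \cite{KJ} computed the barcode of the torus containing the curve, with the
maximum metric, rather than that of the curve. The Rips complexes of the round
circle were determined by Adamaszek and Adams \cite{AA}.

We borrow from several other sources. Hien \cite{Hi} showed that the components of
a recurrence plot generate first Rips homology; our Theorem~\ref{thmPres} supplies
the relations in the translation invariant case, and is modelled on the Schreier
groups of Berestovskii and Plaut \cite{BP}. Lemma~\ref{lemGauss} adapts a
symmetrization used by Banaszczyk \cite{Ba} for Gaussians on lattices (see also
\cite{RS}). A finite group analogue of Proposition~\ref{propHarmonic}, with an
unspecified constant, follows from the theorem of Basu, Kothari, Meka and Tudose
\cite{BKMT} that Cayley graphs on an abelian group $G$ have spectral sparsifiers
with $O(\log|G|)$ generators. Our proof does not use that theorem.

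\subsection{Our Contribution}

Let $\m_\F(N)$ be the infimum of $mp_\F(f)$ over trigonometric polynomials $f$ of
degree at most $N$, mean zero and norm one. Put
\[
D_\F(N)=\begin{cases}1&\text{if $\F$ has characteristic $0$,}\\
1+\lfloor\log_pN\rfloor&\text{if $\F$ has characteristic $p$.}\end{cases}
\]
Logarithms without a base are natural.

\begin{theorem}[\textbf{Optimal Bound}]\label{thmMain}
There is an absolute constant $C$ such that for every field $\F$ and every
$N\geq1$
\[
\frac{1}{D_\F(N)\sqrt{\log 4N}}\;\leq\;\m_\F(N)\;\leq\;
\frac{C}{D_\F(N)\sqrt{\log 4N}}.
\]
In characteristic zero, as $N\to\infty$,
\[
\sqrt2-o(1)\;\leq\;\m_\F(N)\sqrt{\log_2N}\;\leq\;2\sqrt2+o(1).
\]
\end{theorem}

Thus for the fields allowed in \eqref{eqPH}, the $N$ in the guarantee $\sqrt{3/N}$
can be replaced by $\log N$, and by nothing of smaller order. For a fixed finite
field such as $\F_2$ the optimal order is $(\log N)^{-3/2}$. The lower bound has
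versions for all signals in $L^2$ and for finite samples (Theorem~\ref{thmLower}).
It comes from an estimate which contains \eqref{eqPH} for each individual $f$.

We then show that the conjecture on window size is false. For an explicit
polynomial of degree three, shortening the window slightly increases persistence,
over every field and with or without normalization (Theorem~\ref{thmLocal}). For
normalized point clouds the conjecture fails for a generic polynomial of any
degree $N\geq3$ (Theorem~\ref{thmGeneric}).

\subsection{Outline}
Section~\ref{secDef} fixes notation and gives a motivating example, and
section~\ref{secBack} recalls what we need about persistence. In
section~\ref{secPres} we compute first homology at all scales. The lower bounds in
Theorem~\ref{thmMain} are proved in section~\ref{secLower}, and the examples giving
the upper bounds are built in section~\ref{secEx}. Section~\ref{secWindow} deals
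with the size of the window.

\section{Definitions and Motivation}\label{secDef}

Integrals over $\T$ are taken with respect to the invariant probability measure.
Call a real $f\in L^2(\T)$ \textbf{normalized} if $\widehat f(0)=0$ and
$\|f\|_2=1$, so that $\sum_{n\geq1}q_n=1$. Define
\begin{equation}\label{eqPhi}
\Phi_f(t)=\|f(\cdot+t)-f\|_2^2=\sum_{n\geq1}q_n|e^{int}-1|^2,
\qquad \rho_f=\sqrt{\Phi_f}.
\end{equation}
The autocorrelation of $f$ is $1-\Phi_f/2$. The function $\rho_f(s-t)$ is a
continuous pseudometric on $\T$ of diameter at most $2$, and we write
$(\T,\rho_f)$ for this space.

For continuous $f$, an integer $M\geq1$ and $\tau>0$, let
\[
SW_{M,\tau}f(t)=\big(f(t),f(t+\tau),\dots,f(t+M\tau)\big)\in\R^{M+1}.
\]
Let $X_{M,\tau}$ be the image of $\T$ under $(M+1)^{-1/2}SW_{M,\tau}f$. Let
$\overline X_{M,\tau}$ be obtained by subtracting from each vector the mean of its
coordinates, and then scaling it to unit length. The delay prescribed in \cite{PH}
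is
\[
\tau_0=\frac{2\pi}{M+1}.
\]
(A signal of period $2\pi/L$ is reduced to this case by rescaling time.)

Averaging over $M+1$ equally spaced points integrates trigonometric polynomials
of degree at most $M$ exactly. Hence, if $f$ is normalized of degree at most $N$
and $M\geq2N$, the points with parameters $s$ and $t$ are at distance
$\rho_f(s-t)$ in both $X_{M,\tau_0}$ and $\overline X_{M,\tau_0}$. For general $f$,
the function $\rho_f$ is the uniform limit of the corresponding functions for the
normalized partial Fourier sums. By stability, the limiting diagram
$\dgm_\infty(f,2\pi)$ of \cite[Theorem 6.7]{PH} is therefore the diagram of
$(\T,\rho_f)$. We accordingly define $mp_\F(f)$, for every normalized
$f\in L^2(\T)$, as the maximum $1$-dimensional persistence of $(\T,\rho_f)$.

\subsection{Motivation}
The following example shows what \eqref{eqPH} leaves out.

\begin{example}
Let $q_1=\dots=q_N=1/N$, so that \eqref{eqPH} gives $\sqrt{3/N}$. If
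$\cos t\leq-1/2$ then
$|\sum_{n=1}^Ne^{int}|\leq|\sin(t/2)|^{-1}\leq2/\sqrt3$, and so
\[
\Phi_f(t)\geq2-\frac{4}{\sqrt3\,N}.
\]
Up to a scale close to $\sqrt2$, then, every edge of the Rips complex spans less
than a third of $\T$. No triangle can wind around $\T$, and the loop survives. The
first harmonic detects this loop although it carries almost no energy.
\end{example}

\subsection{Approach}
We replace the amplitude of the $n$-th harmonic by the scale up to which $e^{int}$
defines a winding number. The analytic task is to show that this scale is large
for some $n$. The algebraic task is to follow the winding number through the
filtration when $n$ is zero in $\F$. Both steps lose something, and a single
family of examples will show that both losses are real.

\section{Background: Persistent Homology}\label{secBack}

Let $X$ be a totally bounded pseudometric space. For $r>0$, the simplices of the
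Rips complex $R_r(X)$ are the finite subsets of $X$ of diameter less than $r$. The
largest persistence in the $1$-dimensional diagram of $X$ is
\[
mp_\F(X)=\sup\big\{r'-r\;:\;0<r\leq r',\;\;
H_1(R_r(X);\F)\to H_1(R_{r'}(X);\F)\text{ is nonzero}\big\},
\]
with $\sup\emptyset=0$. It is unchanged if we use non-strict inequalities or
identify points at distance zero. The stability theorem \cite{CSO} states that the
bottleneck distance between the Rips diagrams of $X$ and $Y$ is at most twice their
Gromov--Hausdorff distance. In particular
$|mp_\F(X)-mp_\F(Y)|\leq4d_{GH}(X,Y)$. We record two standard one-sided versions.

\begin{lemma}\label{lemStab}
\begin{enumerate}
\item If $d\leq d'\leq d+\eta$ are pseudometrics on $X$, then
$mp_\F(X,d)\leq mp_\F(X,d')+\eta$.
\item If every point of $X$ is within $\eta$ of a point of $T\subset X$, then
$mp_\F(T)\geq mp_\F(X)-2\eta$.
\end{enumerate}
\end{lemma}

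\begin{proof}
For $r'\geq r+\eta$, the inclusion $R_r(X,d)\subset R_{r'}(X,d)$ factors through
$R_{r+\eta}(X,d')\subset R_{r'}(X,d')$. This gives (1). For (2), let
$r'\geq r+2\eta$ and choose a map $X\to T$ moving points by at most $\eta$. The
composite $R_r(X)\to R_{r+2\eta}(T)\subset R_{r'}(T)\subset R_{r'}(X)$ is
contiguous to the inclusion, so it induces the same map on homology.
\end{proof}

\section{The Presentation Theorem}\label{secPres}

Let $\rho:\R\to[0,\infty)$ be continuous and $2\pi$-periodic, and suppose that
$\rho(s-t)$ is a pseudometric on $\T$. Write $R_r=R_r(\T,\rho)$ and
\[
U_r=\{t\in\R:\rho(t)<r\}.
\]
Note that $U_r$ is a subset of $\R$, not of $\T$.

\begin{definition}
Let $A_r$ be the abelian group with a generator $[t]$ for each $t\in U_r$, and
relations
\begin{enumerate}
\item[(R1)] $[s]=[t]$ if $s$ and $t$ lie in the same component of $U_r$;
\item[(R2)] $[s]+[t]=[s+t]$ if $s,t,s+t\in U_r$.
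\end{enumerate}
For $r\leq r'$, the inclusion $U_r\subset U_{r'}$ induces a homomorphism
$A_r\to A_{r'}$.
\end{definition}

By (R2) we have $[0]=0$, $[-t]=-[t]$ and $[t+2\pi k]=[t]+k[2\pi]$ for $k\in\Z$.

\begin{theorem}[\textbf{Presentation}]\label{thmPres}
There are isomorphisms $A_r\cong H_1(R_r;\Z)$ which commute with the maps induced
by increasing $r$. Consequently $H_1(R_r;\F)\cong A_r\otimes\F$ as persistence
modules.
\end{theorem}

\begin{proof}
We use ordered simplicial chains, and let real numbers stand for their classes in
$\T$. Let $Q$ be the group of $1$-chains modulo boundaries. It contains
$H_1(R_r;\Z)$, and it is generated by the edges $(x,y)$ subject to
$(x,y)+(y,z)=(x,z)$ whenever $x,y,z$ span a simplex.

Fix $\epsilon>0$ with $[-\epsilon,\epsilon]\subset U_r$. For real $x\leq y$, let
$P(x,y)=\sum(x_{i-1},x_i)\in Q$, where the $x_i$ form a subdivision of $[x,y]$ of
mesh at most $\epsilon$. Refining the subdivision does not change this element.
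With $P(y,x)=-P(x,y)$, we have $P(x,y)+P(y,z)=P(x,z)$ for all real $x,y,z$. For
$x\in\R$ and $t\in U_r$ define
\[
c(x,t)=P(x,x+t)-(x,x+t)\in H_1(R_r;\Z).
\]

Let $(x',t')$ be close to $(x,t)$, and put $y=x+t$, $y'=x'+t'$. By continuity of
$\rho$ the points $x,x',y,y'$ span a simplex, and
\[
(x',y')=(x',x)+(x,y)+(y,y'),\qquad P(x',y')=(x',x)+P(x,y)+(y,y').
\]
So $c$ is locally constant on $\R\times U_r$. It follows that $c(x,t)=c(t)$ does
not depend on $x$ and respects (R1). The simplex spanned by $0,s,s+t$ shows that it
respects (R2). We obtain homomorphisms $c:A_r\to H_1(R_r;\Z)$, compatible with
increasing $r$.

First homology is generated by closed edge paths. Represent the vertices of such
a path by real numbers $x_0,\dots,x_m$ with $x_m=x_0$. Since
$\sum P(x_{i-1},x_i)=0$, the class of the path is $-\sum c(x_i-x_{i-1})$. Hence $c$
is surjective.

For injectivity, put $k(x)=\lfloor x/2\pi\rfloor$ and $\sigma(x)=x-2\pi k(x)$. The
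formula
\[
\theta(x,y)=-[\sigma(y)-\sigma(x)]=-[y-x]+\big(k(y)-k(x)\big)[2\pi]
\]
depends only on the classes of $x$ and $y$ in $\T$, and by (R2) it defines a
homomorphism $\theta:Q\to A_r$. Since $[u]=0$ for $|u|\leq\epsilon$, we get
$\theta(P(0,t))=k(t)[2\pi]$, while $\theta(0,t)=-[t]+k(t)[2\pi]$. Thus
$\theta(c(t))=[t]$, and $c$ is injective. The last assertion follows from the
universal coefficient theorem, as $H_0$ is free.
\end{proof}

\begin{remark}
If $f$ has degree $N$, then $U_r$ has at most $N$ components modulo $2\pi$. So
$A_r$ is generated by at most $N+1$ elements, and the theorem reduces the whole
$1$-dimensional diagram of $f$ to finite linear algebra on the sublevel sets of
$\Phi_f$.
\end{remark}

\section{A Lower Bound for Maximum Persistence}\label{secLower}

For a normalized $f$ and $n\geq1$, let
\[
\beta_n(f)=\min\{\rho_f(t):\cos nt\leq-1/2\}.
\]
The condition on $t$ says that $|e^{int}-1|^2\geq3$. Hence \eqref{eqPhi} gives
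\begin{equation}\label{eqBeta}
\beta_n(f)\geq\sqrt{3q_n}.
\end{equation}

\subsection{Winding numbers and the field of coefficients}
If $\F$ has characteristic $p$, let $v(n)$ be the exponent of $p$ in $n$. In
characteristic zero let $v(n)=0$.

\begin{proposition}\label{propWinding}
For every $n\geq1$ we have $mp_\F(f)\geq\beta_n(f)/(1+v(n))$.
\end{proposition}

\begin{proof}
Let $0<r\leq\beta_n(f)$. For each $t\in U_r$ there is a unique integer $w(t)$ with
$|nt-2\pi w(t)|<2\pi/3$, and it is locally constant in $t$. If $s,t,s+t\in U_r$
then $|w(s)+w(t)-w(s+t)|<1$. So $w$ defines homomorphisms $A_r\to\Z$, compatible
with increasing $r$, and $w([2\pi])=n$.

Write $w(A_r)=m_r\Z$ with $m_r>0$. Then $m_r$ divides $n$, and $m_{r'}$ divides
$m_r$ when $r\leq r'\leq\beta_n(f)$. The function $r\mapsto v(m_r)$ is therefore
monotone with at most $1+v(n)$ values, so it is constant on an interval of length
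at least $\beta_n(f)/(1+v(n))$. Take $r<r'$ in this interval. The homomorphism
$w/m_{r'}:A_{r'}\to\Z$ takes the value $m_r/m_{r'}$ on the image of $A_r$, and this
integer is nonzero in $\F$. Hence $A_r\otimes\F\to A_{r'}\otimes\F$ is nonzero, and
Theorem~\ref{thmPres} finishes the proof.
\end{proof}

Together with \eqref{eqBeta}, this contains \eqref{eqPH}.

\subsection{Finding a good harmonic}
Write $\Phi=\Phi_f$, and for $\lambda\geq0$ put
\[
Z(\lambda)=\int_\T e^{-\lambda\Phi},\qquad
\gamma_n(\lambda)=\frac1{Z(\lambda)}\int_\T e^{-\lambda\Phi(x)}\cos nx .
\]
We will show that if all the $\beta_n$ are small, then $Z$ decays faster than the
smoothness of $f$ allows.

\begin{lemma}\label{lemGauss}
For all $t$, $n$ and $\lambda\geq0$,
\[
1+\gamma_n(\lambda)\cos nt\;\geq\;e^{-\lambda\Phi(t)}\big(1+\gamma_n(\lambda)\big).
\]
\end{lemma}

\begin{proof}
From \eqref{eqPhi} one computes
\[
2\Phi(x)+2\Phi(t)-\Phi(x+t)-\Phi(x-t)
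=4\sum_{j\geq1}q_j(1-\cos jx)(1-\cos jt)\geq0 .
\]
By convexity of the exponential,
\[
\tfrac12\big(e^{-\lambda\Phi(x+t)}+e^{-\lambda\Phi(x-t)}\big)
\geq e^{-\lambda\Phi(t)}e^{-\lambda\Phi(x)} .
\]
Multiply by $1+\cos nx\geq0$, integrate in $x$, and divide by $Z(\lambda)$.
\end{proof}

\begin{proposition}\label{propHarmonic}
Let $f$ be normalized with $\kappa=\|f'\|_2<\infty$, and let
$b=\sup\{\beta_n(f):q_n>0\}$. Then for every $0<\eta\leq1$
\begin{equation}\label{eqHarmonic}
b^2\geq\frac{(1-\eta^2/3)\log4}{\log(\pi\kappa/\eta)} .
\end{equation}
In particular $b\geq1/\sqrt{\log4\kappa}$.
\end{proposition}

\begin{proof}
Note that $b>0$ by \eqref{eqBeta}, and that $\kappa^2=\sum n^2q_n\geq1$. Put
$y=e^{-\lambda b^2}$. If $q_n>0$, there is a $t$ with $\cos nt\leq-1/2$ and
$\Phi(t)\leq b^2$. When $\gamma_n\geq0$, Lemma~\ref{lemGauss} at this $t$ gives
$1-\gamma_n/2\geq y(1+\gamma_n)$, that is,
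\[
1-\gamma_n(\lambda)\geq\frac{4y-1}{1+2y}.
\]
The same inequality holds when $\gamma_n<0$, since its right hand side is at most
$1$. Therefore
\[
-\frac{d}{d\lambda}\log Z(\lambda)
=\frac1{Z(\lambda)}\int_\T\Phi\,e^{-\lambda\Phi}
=2\sum_nq_n\big(1-\gamma_n(\lambda)\big)\geq2\,\frac{4y-1}{1+2y}.
\]
Integrate from $0$ to $\Lambda=(\log4)/b^2$ and substitute $u=\lambda b^2$. As
$Z(0)=1$,
\[
-\log Z(\Lambda)\geq\frac2{b^2}\int_0^{\log4}\frac{4e^{-u}-1}{1+2e^{-u}}\,du
=\frac2{b^2}\Big[-u-3\log(1+2e^{-u})\Big]_0^{\log4}
=\frac{2\log2}{b^2}=\Lambda .
\]

On the other hand $\Phi(t)\leq\kappa^2t^2$. The arc $|t|\leq\eta/\kappa$ has
measure $\eta/(\pi\kappa)$, and the mean of $\Phi$ on it is at most $\eta^2/3$. By
Jensen's inequality,
\[
Z(\Lambda)\geq\frac{\eta}{\pi\kappa}\,e^{-\Lambda\eta^2/3}.
\]
The two estimates give $\Lambda(1-\eta^2/3)\leq\log(\pi\kappa/\eta)$, which is
\eqref{eqHarmonic}. For the last assertion take $\eta=\pi/4$, and note that
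$(1-\pi^2/48)\log4>1$.
\end{proof}

We collect these estimates in one statement. Here $S_Nf$ is the $N$-th partial sum
of the Fourier series of $f$.

\begin{theorem}[\textbf{Lower Bound}]\label{thmLower}
Let $f\in L^2(\T)$ be normalized and let $\F$ be any field.
\begin{enumerate}
\item For every $N\geq1$,
\[
mp_\F(f)\geq\frac{\|S_Nf\|_2}{D_\F(N)\sqrt{\log4N}} .
\]
\item If $\F$ has characteristic zero and $f'\in L^2(\T)$, then
\[
mp_\F(f)\geq\frac1{\sqrt{\log\big(4\|f'\|_2\big)}} .
\]
\item Let $f$ have degree at most $N$, let $M\geq2N$, and let $T\subset\T$ be a
finite set within Hausdorff distance $\delta$ of $\T$. The centered and normalized
point cloud $\overline Y$ obtained from $SW_{M,\tau_0}f(T)$ satisfies
\[
mp_\F(\overline Y)\geq mp_\F(f)-2\delta\|f'\|_2
\geq\frac{1}{D_\F(N)\sqrt{\log4N}}-2\delta\|f'\|_2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume $S_Nf\neq0$. Let $h=S_Nf/\|S_Nf\|_2$. Then $\|h'\|_2\leq N$
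and $\rho_f\geq\|S_Nf\|_2\,\rho_h$. Proposition~\ref{propHarmonic}, applied to $h$,
gives an $n\leq N$ with $\beta_n(f)\geq\|S_Nf\|_2/\sqrt{\log4N}$. Since
$1+v(n)\leq D_\F(N)$, Proposition~\ref{propWinding} gives (1). Part (2) is immediate
from the same two propositions. Part (3) follows from Lemma~\ref{lemStab}(2) and
the inequality $\rho_f(t)\leq\|f'\|_2|t|$.
\end{proof}

Part (1) gives the first lower bound in Theorem~\ref{thmMain}. Taking
$\eta=1/\log N$ in \eqref{eqHarmonic} gives
$\m_\F(N)^2\geq(2-o(1))/\log_2N$ in characteristic zero, which is the second.

\section{Examples: Signals of Least Persistence}\label{secEx}

In the example of \cite[Section 6.3]{PH}, a loop becomes twice another loop, and
over $\F_2$ one bar breaks into two. We arrange for this to happen many times, at
equally spaced scales and with $p$ in place of $2$. We then add a Takagi-type sum,
which contributes a great deal of energy and no new homology.

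In this section we rescale time so that the period is $1$, and $\<y\>$ denotes the
distance from $y$ to $\Z$.

\subsection{The construction}
Fix a prime $p$ and integers $\ell,k\geq1$. Put
\[
P=p^\ell,\qquad K=2^kP,\qquad C_j=p^{-j}\Z\quad(0\leq j\leq\ell),\qquad
g_i=\frac1{2^iP}\quad(0\leq i\leq k).
\]
Let $\Phi_0$ be $0$ on $C_0$, equal to $j^2$ on $C_j\setminus C_{j-1}$, and affine
between consecutive points of $C_\ell$. Define
\[
\Phi(x)=\Phi_0(x)+\ell^2\sum_{j=0}^{k-1}\<2^jPx\>,\qquad\rho=\sqrt\Phi .
\]
Call the elements of $K^{-1}\Z$ \emph{grid points}. The function $\Phi$ is affine
between consecutive grid points. A grid point $x$ has \emph{depth} $i$ if $Px$ has
denominator $2^i$ in lowest terms; the points of depth $0$ are those of $C_\ell$.

\begin{lemma}\label{lemConstr}
\begin{enumerate}
\item $\Phi(x)=\sum_{m\geq1}a_m|e^{2\pi imx}-1|^2$, where $a_m\geq0$ and
$k\ell^2/8\leq\sum a_m<\infty$. In particular $\rho(x-y)$ is a pseudometric.
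\item $\Phi(g_i)=\ell^2$ for $0\leq i\leq k$.
\item If $x$ has depth $i\geq1$, then $\Phi(x)\geq\ell^2$.
\item If $x$ has depth $i\geq1$, then $x\pm g_i$ have smaller depth, and
\[
\Phi(x)=\tfrac12\big(\Phi(x-g_i)+\Phi(x+g_i)\big)+\tfrac12\ell^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $E\subset\R/\Z$ let $\Psi_E(x)=\|1_E(\cdot+x)-1_E\|_2^2$. By Parseval's
theorem this has the required form, with nonnegative summable coefficients. We have
$\Psi_{[0,1/2)}(x)=2\<x\>$, which accounts for the terms $\<2^jPx\>$. For
$1\leq j\leq\ell$ let $E_j$ be the image of $C_{j-1}+[0,1/P)$ in $\R/\Z$, and let
$|E_j|$ be its measure. Then $\Psi_{E_j}$ vanishes on $C_{j-1}$, equals $2|E_j|$ on
the rest of $C_\ell$, and is affine in between. Hence
\[
\Phi_0=\sum_{j=1}^\ell\frac{2j-1}{2|E_j|}\,\Psi_{E_j}.
\]
Finally, $2\sum a_m=\int_0^1\Phi\geq k\ell^2/4$.

(2) We have $\Phi_0(g_i)=2^{-i}\ell^2$ and $\sum_{j<k}\<2^{j-i}\>=1-2^{-i}$.

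(3) Of two consecutive points of $C_\ell$, at least one lies outside $C_{\ell-1}$.
So $\Phi_0(x)\geq\ell^2\<Px\>\geq2^{-i}\ell^2$. Moreover $\<2^jPx\>\geq2^{j-i}$ for
$j<i$, and these bounds add up to $1-2^{-i}$.

(4) The points $x\pm g_i$ are consecutive points of $g_{i-1}\Z$. Between them,
$\Phi_0$ and the terms with $j\leq i-2$ are affine. The term $\<2^{i-1}P\,\cdot\>$
equals $1/2$ at $x$ and $0$ at $x\pm g_i$. The terms with $j\geq i$ vanish at all
three points.
\end{proof}

\begin{proposition}\label{propExample}
We have $mp_\F(\R/\Z,\rho)\leq\ell$ for every field $\F$, and
$mp_\F(\R/\Z,\rho)\leq1$ if $\F$ has characteristic $p$.
\end{proposition}

\begin{proof}
We use Theorem~\ref{thmPres}. As $\Phi$ is affine between grid points, every
component of $U_r$ contains a grid point. So $A_r$ is generated by the classes of
the grid points in $U_r$.

Let $r>\ell$. By Lemma~\ref{lemConstr}(2), $U_r$ contains all the $g_i$ and the
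interval $[0,g_k]$. Hence $[g_k]=0$, and the relations $[g_{i-1}]=2[g_i]$ give
$[g_i]=0$ for all $i$. Since $C_\ell\subset U_r$, the class of each point of depth
$0$ is a multiple of $[g_0]$, so it vanishes. If $x\in U_r$ has depth $i\geq1$, then
by Lemma~\ref{lemConstr}(4) one of the points $x\pm g_i$ lies in $U_r$. By (R2) it
has the same class as $x$, and it has smaller depth. By induction $A_r=0$. This
proves the first bound.

Now let $j<r\leq j+1$, where $0\leq j<\ell$. By Lemma~\ref{lemConstr}(3), the grid
points in $U_r$ are exactly the points of $C_j$. So $A_r$ is generated by
$[p^{-j}]$. If $r'>j+1$, then $C_{j+1}\subset U_{r'}$, and therefore
$[p^{-j}]=p\,[p^{-j-1}]$ in $A_{r'}$. In characteristic $p$, the map
$A_r\otimes\F\to A_{r'}\otimes\F$ is thus zero whenever $r'>r+1$.
\end{proof}

\subsection{Truncation}
It remains to pass from $\Phi$ to a normalized trigonometric polynomial.

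\begin{proposition}\label{propTrunc}
Suppose that $N\geq K$ and $k>4K/N$. Let $\mu=1$ if $\F$ has characteristic $p$,
and $\mu=\ell$ otherwise. Then
\[
\m_\F(N)\leq\frac{\mu+\ell\sqrt{2K/N}}{\ell\sqrt{k/8-K/(2N)}} .
\]
\end{proposition}

\begin{proof}
On $[0,1/K]$ we have $\Phi(x)=K\ell^2x$, so the mean of $\Phi$ on $[0,1/N]$ is
$K\ell^2/(2N)$. For $m>N$, the mean of $|e^{2\pi imx}-1|^2$ on that interval is at
least $2-1/\pi>1$. Hence $\sum_{m>N}a_m\leq K\ell^2/(2N)$.

Let $\rho_N(x)^2=\sum_{m\leq N}a_m|e^{2\pi imx}-1|^2$ and $E=\sum_{m\leq N}a_m$.
Then
\[
\rho_N\leq\rho\leq\rho_N+\ell\sqrt{2K/N},\qquad
E\geq\ell^2\big(k/8-K/(2N)\big).
\]
The polynomial $f(t)=\sum_{m\leq N}\sqrt{2a_m/E}\,\cos mt$ is normalized, and
$\rho_f(2\pi x)=\rho_N(x)/\sqrt E$. Now apply Lemma~\ref{lemStab}(1) and
Proposition~\ref{propExample}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmMain}]
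Since $\m_\F(N)\leq2$ and $D_\F(N)\leq1+\log_2N$, we may assume that $N$ exceeds an
absolute constant, and in particular that $N\geq64$.

First use the construction with the prime $2$, $\ell=1$ and
$k=\lfloor\log_2(N/\log N)\rfloor-1$. Then $K/N\leq1/\log N$, and
Proposition~\ref{propTrunc} gives
\[
\m_\F(N)\leq\frac{2\sqrt2+o(1)}{\sqrt{\log_2N}}
\]
uniformly over all fields. This settles characteristic zero. It also settles
characteristic $p>N^{1/4}$, because then $D_\F(N)\leq4$.

If $\F$ has characteristic $p\leq N^{1/4}$, use the construction with this prime,
$\ell=\lfloor\frac14\log_pN\rfloor$ and $k=\lfloor\frac14\log_2N\rfloor$. Then
$\ell,k\geq1$ and $K\leq\sqrt N$, so that
\[
\ell\sqrt{2K/N}\leq\sqrt2\,\ell\,2^{-\ell}<1,\qquad K/(2N)\leq k/16 .
\]
Thus $\m_\F(N)\leq8/(\ell\sqrt k)$. As $D_\F(N)\leq8\ell$ and $\log_2N\leq8k$, the
theorem follows.
\end{proof}

These examples have $\|f'\|_2\leq N$. So Theorem~\ref{thmLower}(2) is also optimal
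up to a constant factor.

\section{Window Size and Maximum Persistence}\label{secWindow}

The conjecture of \cite[Section 8]{PH} is that maximum persistence is largest at
$\tau=\tau_0$. It can be read as a statement about $X_{M,\tau}$ or about
$\overline X_{M,\tau}$, and as a local or a global statement. It is false in each
of these readings.

\subsection{Windows close to the period}
Consider the normalized polynomial
\begin{equation}\label{eqCubic}
f(t)=\sqrt{2/7}\,\big(2\cos t+\sqrt2\cos2t+\cos3t\big).
\end{equation}
Here $(q_1,q_2,q_3)=(4,2,1)/7$, and expanding \eqref{eqPhi} gives
\begin{equation}\label{eqCubicPhi}
\Phi(t)=\Phi_f(t)=\tfrac{18}7-\tfrac27\cos t\,(2\cos t+1)^2 .
\end{equation}
The relevant feature is that $\Phi$ has a local minimum at $2\pi/3$.

\begin{theorem}[\textbf{Window Size I}]\label{thmLocal}
Let $f$ be given by \eqref{eqCubic}. There are $c,\epsilon_0>0$ and $M_0\geq6$ such
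that for every field $\F$, every $M\geq M_0$ and every $0<\epsilon\leq\epsilon_0$,
\[
mp_\F(X_{M,\tau_0})^2=\tfrac{18}7,\qquad
mp_\F(X_{M,(1-\epsilon)\tau_0})^2\geq\tfrac{18}7+c\,\epsilon .
\]
The same holds with $\overline X$ in place of $X$.
\end{theorem}

\begin{proof}
\emph{The prescribed window.} Let $r_0=\sqrt{18/7}$. By \eqref{eqCubicPhi},
$\beta_1(f)=r_0$, so $mp_\F(f)\geq r_0$. If $r>r_0$, then $U_r$ contains
$[-\pi/2,\pi/2]$ and all multiples of $2\pi/3$. So in $A_r$ we have
$[2\pi/3]=2[\pi/3]=0$ and $[2\pi]=3[2\pi/3]=0$. If $r\leq r_0$, then $U_r$ consists
of an interval around $0$ and its translates by $2\pi\Z$, so $A_r$ is generated by
$[2\pi]$. Hence a nonzero map $A_r\otimes\F\to A_{r'}\otimes\F$ has either
$r'\leq r_0$ or $r_0<r\leq r'\leq2$. Since $2-r_0<r_0$, we get $mp_\F(f)=r_0$.

\smallskip
\emph{The first variation of distances.} Let $G$ range over a bounded set of
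trigonometric polynomials of degree at most $6$, and let $M\geq6$. The Riemann sum
$\frac1{M+1}\sum_{m=0}^Mm\tau_0G'(m\tau_0)$ is within $O(1/M)$ of
$\frac1{2\pi}\int_0^{2\pi}yG'(y)\,dy=G(0)-\widehat G(0)$. By Taylor's theorem,
\begin{equation}\label{eqVar}
\frac1{M+1}\sum_{m=0}^MG\big((1-\epsilon)m\tau_0\big)
=\widehat G(0)-\epsilon\big(G(0)-\widehat G(0)\big)+O(\epsilon/M+\epsilon^2).
\end{equation}
Let $d_\epsilon(s,t)$ be the distance between the points with parameters $s$ and
$t$, for the delay $(1-\epsilon)\tau_0$. We claim that, uniformly in $s$ and $t$,
\begin{equation}\label{eqDist}
d_\epsilon(s,t)^2=\Phi(s-t)+\epsilon H(s,t)+O(\epsilon/M+\epsilon^2),
\end{equation}
where, with $a=1-\Phi(s-t)/2$,
\[
H(s,t)=\begin{cases}
\Phi(s-t)-\big(f(s)-f(t)\big)^2&\text{for }X,\\
2f(s)f(t)-a\big(f(s)^2+f(t)^2\big)&\text{for }\overline X.
\end{cases}
\]
For $X$, apply \eqref{eqVar} to $G(y)=(f(s+y)-f(t+y))^2$. For $\overline X$, note
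that by \eqref{eqVar} the mean of each window is $O(\epsilon)$. So centering changes
inner products in $X$ only by $O(\epsilon^2)$. Up to the error in \eqref{eqVar}, the
inner product of the two points is $a-\epsilon(f(s)f(t)-a)$, and their squared norms
are $1-\epsilon(f(s)^2-1)$ and $1-\epsilon(f(t)^2-1)$. After normalization the inner
product is $a-\epsilon f(s)f(t)+\frac{\epsilon}{2}a(f(s)^2+f(t)^2)$, which gives
\eqref{eqDist}.

\smallskip
\emph{Every equilateral triangle has a side with $H>0$.} Fix $x$, and let
$y_j=f(x+2\pi j/3)$ for $j=0,1,2$. Then
\[
y_j=\sqrt{2/7}\,\cos3x+\operatorname{Re}\big(ze^{2\pi ij/3}\big),\qquad
z=\sqrt{2/7}\,\big(2e^{ix}+\sqrt2\,e^{-2ix}\big),
\]
and $0<|z|^2\leq\frac27(2+\sqrt2)^2<\frac{24}7$. On each side of the triangle,
$\Phi=18/7$ and $a=-2/7$.

For $X$, let $\delta$ be the least of the three numbers $|y_i-y_j|$. One of them is
the sum of the other two, so
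\[
6\delta^2\leq\sum_{i<j}(y_i-y_j)^2=\tfrac92|z|^2 .
\]
Thus $\delta^2<18/7$, and $H>0$ on the corresponding side. For $\overline X$ we have
$H=2y_iy_j+\frac27(y_i^2+y_j^2)$. Since $z\neq0$, the $y_j$ do not all vanish. Hence
some pair has $y_iy_j\geq0$ and is not $(0,0)$, and $H>0$ on that side.

\smallskip
\emph{The shorter window.} Consider three points of $\T$, not necessarily distinct,
which do not lie in an open semicircle. They cut $\T$ into three arcs of length at
most $\pi$. By the previous step and compactness, there are $c>0$ and
$0<\eta<\pi/6$ with the following property: if all three lengths are within $\eta$
of $2\pi/3$, then some side has $H\geq2c$. On that side $\Phi\geq18/7$, by
\eqref{eqCubicPhi}. In the remaining case the longest arc has length in
$[2\pi/3+\eta/2,\pi]$, where $\Phi$ exceeds $18/7$ by a fixed positive amount. In
both cases \eqref{eqDist} shows that, for $M$ large and $\epsilon$ small, some side
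has
\[
d_\epsilon^2\geq\tfrac{18}7+c\,\epsilon .
\]
So if $r^2\leq18/7+c\epsilon$, the vertices of every edge and triangle of
$R_r(\T,d_\epsilon)$ lie in an open semicircle. Replacing each edge by the shorter
arc then defines a winding number $H_1(R_r(\T,d_\epsilon);\Z)\to\Z$, compatible with
increasing $r$. It equals $1$ on a fine polygon going once around $\T$, and such a
polygon exists for every $r>0$. This class survives up to
$\sqrt{18/7+c\epsilon}$ over every field.
\end{proof}

\subsection{Short windows}
For normalized point clouds we can find the supremum of persistence over all
windows. We begin with an upper bound. Its proof is related to Katz's spread
estimate \cite{Ka} and to Barmak's star clusters \cite{Bar}.

\begin{proposition}\label{propUpper}
Let $\Delta(X)=\sup_{x,y,z\in X}\min\{d(x,y),d(y,z),d(z,x)\}$. Then
$mp_\F(X)\leq\Delta(X)$. If $X$ is a compact set of unit vectors in a Hilbert
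space, then $\Delta(X)\leq\sqrt3$, and equality forces three points of $X$ to sum to
zero.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(X)$. Fix $o\in X$ and let $F=\{x:d(o,x)>\Delta\}$. Any two
points of $F$ are within $\Delta$ of each other. We show that every closed edge path
in $R_r(X)$ bounds in $R_{r+\Delta}(X)$.

If the path misses $F$, it bounds a cone with apex $o$. Otherwise, cut it at its
vertices in $F$. If a piece has an interior vertex, then all its vertices are at
distance less than $r+\Delta$ from $o$. Coning from $o$ shows that the piece is
homologous to the edge joining its endpoints. After these replacements the path
lies in a single simplex with vertices in $F$, so it bounds.

The last assertion follows from the identity
$\|x-y\|^2+\|y-z\|^2+\|z-x\|^2=9-\|x+y+z\|^2$ for unit vectors.
\end{proof}

\begin{theorem}[\textbf{Window Size II}]\label{thmGeneric}
Let $f$ be normalized of degree at most $N$, and suppose that $f'$ and $f''$ have
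no common zero. Let $M\geq2N$ and let $\F$ be any field. Then
\[
\sup_\tau mp_\F(\overline X_{M,\tau})
=\lim_{\tau\downarrow0}mp_\F(\overline X_{M,\tau})=\sqrt3,
\]
where the supremum is over all $\tau$ for which $\overline X_{M,\tau}$ is defined.
If the integers $n$ with $q_n>0$ have greatest common divisor $1$, and one of them
is divisible by $3$, then $mp_\F(\overline X_{M,\tau_0})<\sqrt3$.
\end{theorem}

\begin{proof}
Let $\mathbf u$ and $\mathbf v$ be the centered versions of the vectors
$(m)_{m=0}^M$ and $(m^2)_{m=0}^M$. They are linearly independent because $M\geq2$.
Uniformly in $t$, the centered window at $t$ is
\[
\tau f'(t)\,\mathbf u+\tfrac12\tau^2f''(t)\,\mathbf v+O(\tau^3).
\]
For $\tau\leq1$, the main term has norm at least a positive constant times
$\tau^2$. So, after normalization, the window and the main term differ by $O(\tau)$.

As $t$ moves from a local minimum of $f$ to the next local maximum, the direction of
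the main term turns from $\mathbf v$ to $-\mathbf v$ through the half plane $f'>0$.
It returns through the half plane $f'<0$ on the way to the next minimum. It
therefore takes every direction in the span of $\mathbf u$ and $\mathbf v$. Thus
$\overline X_{M,\tau}$ converges in the Hausdorff metric to a round unit circle.
That circle has maximum persistence $\sqrt3$, by \cite{AA} or by
Propositions~\ref{propWinding} and~\ref{propUpper}. Stability and
Proposition~\ref{propUpper} now give the first assertion.

For the second, recall that $\overline X_{M,\tau_0}$ is isometric to the set of
translates of $f$ in $L^2(\T)$. If its maximum persistence is $\sqrt3$, then by
Proposition~\ref{propUpper} we have $f+f(\cdot+s)+f(\cdot+t)=0$ for some $s,t$. So
$1+e^{ins}+e^{int}=0$ whenever $q_n>0$, which makes $e^{ins}$ a primitive cube root
of unity. The condition on the greatest common divisor gives $e^{3is}=1$. Then
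$e^{ins}=1$ for every $n$ divisible by $3$, a contradiction.
\end{proof}

For $N\geq3$, the hypotheses of Theorem~\ref{thmGeneric} hold on a dense open set
of normalized polynomials. We can also say by how much the conjecture fails.

\begin{corollary}
Let $M\geq2N$. The supremum of
$mp_\F(\overline X_{M,\tau})/mp_\F(\overline X_{M,\tau_0})$, over all $\tau$ and all
normalized $f$ of degree at most $N$, equals $\sqrt3/\m_\F(N)$. It is thus within an
absolute constant factor of $D_\F(N)\sqrt{\log4N}$.
\end{corollary}

\begin{proof}
The ratio is at most $\sqrt3/\m_\F(N)$ by Proposition~\ref{propUpper}. Polynomials
with nondegenerate critical points are dense, and $mp_\F(f)$ is continuous in $f$ by
stability. So Theorem~\ref{thmGeneric} shows that this value is approached. Now use
Theorem~\ref{thmMain}.
\end{proof}

\section{Final Remarks}

With the window matched to the period, the score of a periodic signal is not
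bounded below independently of its shape, but it can decay only logarithmically
with its degree. A fixed finite field costs at most one further logarithm, and for
some signals it does cost that much.

Very short windows give generic polynomials the highest possible normalized score.
It follows that one cannot, in general, recover the period by maximizing that score
over all window sizes.

Two questions remain open. We have determined the order of $\m_\F(N)$ but not its
leading constant. In characteristic zero our bounds differ asymptotically by a
factor of two, and we do not know whether $\m_\Q(N)\sqrt{\log_2N}$ converges. We
have also not identified, for a given signal, the window that maximizes the
persistence of the unnormalized cloud $X_{M,\tau}$.

\end{document}
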